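\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\tM}{\tilde M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The Hopf map, the Lefschetz property and formality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cavalcanti, Fern\'andez and
Mu\~noz that there is a simply connected compact symplectic $8$-manifold
which has the Lefschetz property and is not formal. Our example is a
single symplectic blow-up of $\CP^2\times S^2\times S^2$ along a copy of
$T^2\times S^2$, embedded with the help of the Hopf map. The Hopf
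invariant reappears in the blow-up as an ordinary triple Massey product.
\end{abstract}

\section{Introduction}

In \cite{DGMS}, Deligne, Griffiths, Morgan and Sullivan showed that
compact K\"ahler manifolds are formal. By the hard Lefschetz theorem,
such a manifold $(X^{2n},\omega)$ also has the {\it Lefschetz property}:
the maps $[\omega]^{n-k}\colon H^k(X)\to H^{2n-k}(X)$, $0\le k\le n$, are
isomorphisms. Babenko and Taimanov \cite{BT} conjectured that, for
compact symplectic manifolds, the second property implies the first.
Cavalcanti \cite{Cav} found counter-examples, including simply connected
ones in high dimensions.

Simply connected compact manifolds of dimension at most $6$ are formal
\cite{Mi}, so the lowest possible dimension for a simply connected
counter-example is $8$. Fern\'andez and Mu\~noz \cite{FM} constructed the
first non-formal simply connected compact symplectic $8$-manifold. It
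does not have the Lefschetz property, and neither do the Bogomolov--Guan
manifolds, whose non-formality is proved in \cite{RO}. The question was
settled by Cavalcanti, Fern\'andez and Mu\~noz \cite{CFM}: {\it there is
a simply connected compact symplectic $8$-manifold which has the
Lefschetz property and is not formal.} Their proof, the only earlier one
we know, divides a nilmanifold by $\mathbb Z_3$, blows up three tori to
remove the kernel of a Lefschetz map, and resolves $81$ singular points.
It rests on a theory of symplectic resolutions of orbifolds and on a new
obstruction to formality, the $a$-Massey product.

Here we prove the same theorem with one blow-up and one triple Massey
product. Nilmanifolds, orbifolds, resolutions and $a$-Massey products are
not needed. Let $C\subset\CP^2$ be a smooth cubic. We blow up
$(\CP^2\times S^2)\times S^2$ along the graph of a map
\[
 C\times S^2\longrightarrow S^3\stackrel{h}{\longrightarrow} S^2,
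\]
where the first arrow is non-zero on $H^3$ and $h$ is the Hopf map.
Cohomology does not distinguish this map from a constant one, whose graph
is a complex submanifold, and for this reason the blow-up has the
Lefschetz property. The Hopf invariant does distinguish the two maps, and
it makes the blow-up non-formal.

Several ingredients have precedents. Multiplying by the Thom form of the
exceptional divisor to obtain Massey products is the method of Babenko
and Taimanov \cite{BT} and of Rudyak and Tralle \cite{RT}, who start from
a non-formal centre. The idea that formal pieces can produce a Massey
product through their position is taken from Mart\'in-Merch\'an
\cite{MM}, who resolves a $\mathrm G_2$-orbifold with linked singular
components. The dependence of the rational homotopy type of a blow-up on
the embedding was studied, in high codimension, by Lambrechts and Stanley
\cite{LS}. Cavalcanti \cite{Cav} proved by a perturbation argument that a
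blow-up inherits the Lefschetz property from the ambient manifold and the
centre when the centre has less than half the ambient dimension. Our
centre has exactly half, and we use an elementary symplectic analogue of
the hard Lefschetz theorem for semismall maps of de Cataldo and
Migliorini \cite{dCM}.

Section \ref{sec:formality} recalls triple Massey products and the Hopf
invariant. Section \ref{sec:blow-up} treats the Lefschetz property and
Massey products for the blow-up of an $8$-manifold along a $4$-manifold.
Section \ref{sec:example} contains the example.

\section{Formality and Massey products}\label{sec:formality}

All maps are smooth and cohomology has real coefficients. The integral of
a class over a compact oriented manifold is taken to be zero unless the
class has top degree.

\subsection{Triple Massey products}

A connected manifold $X$ is {\it formal} if its de Rham algebra is joined
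to $(H^*(X),0)$ by a chain of quasi-isomorphisms of commutative
differential graded algebras. Let $a_r=[\alpha_r]\in H^2(X)$, $r=1,2,3$,
satisfy $a_1a_2=a_2a_3=0$. Their {\it Massey product} is the set
\[
 \la a_1,a_2,a_3\ra=\{[\alpha_1\wedge\gamma-\beta\wedge\alpha_3]\mid
 d\beta=\alpha_1\wedge\alpha_2,\ d\gamma=\alpha_2\wedge\alpha_3\}.
\]
It is a coset of $a_1H^3(X)+a_3H^3(X)$ in $H^5(X)$.

\begin{theorem}[\cite{DGMS,TO}]\label{thm:massey}
If $0\notin\la a_1,a_2,a_3\ra$, then $X$ is not formal.
\end{theorem}

\subsection{The Hopf invariant}

Let $\sigma$ be the Fubini--Study form of area $1$ on $S^2=\CP^1$, and
let $g\colon N\to S^2$ be a map such that $g^*\sigma=d\eta$ is exact. As
$\sigma\wedge\sigma=0$, the form $\eta\wedge d\eta$ is closed. Following
Whitehead \cite{Wh}, put
\[
 \chi(g)=[\eta\wedge d\eta]\in H^3(N).
\]
This class does not depend on $\eta$, because the product of a closed
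form and an exact form is exact. Hence $\chi(g\circ f)=f^*\chi(g)$ for
every map $f$ into $N$. For the Hopf map $h\colon S^3\to S^2$ we may take
$\eta$ to be a non-zero multiple of the standard contact form. Then
$\eta\wedge d\eta$ is a volume form, so $\chi(h)\ne0$.

\section{Symplectic blow-up}\label{sec:blow-up}

Throughout this section $(M,\omega)$ is a compact connected symplectic
$8$-manifold and $i\colon N\hookrightarrow M$ is a compact connected
symplectic submanifold of dimension $4$. Its normal bundle $\nu$ is a
complex bundle of rank $2$. Let $\pi\colon\tM\to M$ be the blow-up along
$N$. The exceptional divisor $j\colon E\hookrightarrow\tM$ is the bundle
$p\colon E\to N$ of complex lines in $\nu$, and $\pi\circ j=i\circ p$.
The normal bundle of $E$ is the tautological line bundle. We quote the
basic properties of this construction (see also \cite[Section 1]{Cav}).

\begin{theorem}[McDuff \cite{McD}]\label{thm:mcduff}
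We have $\pi_1(\tM)\cong\pi_1(M)$ and $b_k(\tM)=b_k(M)+b_{k-2}(N)$ for
all $k$. The manifold $\tM$ carries symplectic forms whose cohomology
classes are arbitrarily close to $\pi^*[\omega]$.
\end{theorem}

\subsection{Cohomology of the blow-up}

Let $U$ be a tubular neighbourhood of $E$ and let $\tau$ be a Thom form
for $E$, a closed $2$-form with compact support in $U$. Restriction
$H^*(U)\to H^*(E)$ is an isomorphism, so for $u\in H^k(N)$ we can define
\[
 \hat u=[\tau\wedge\mu]\in H^{k+2}(\tM),
\]
where $\mu$ is any closed form on $U$ with $[j^*\mu]=p^*u$. We write
$e=\hat 1=[\tau]$.

\begin{lemma}\label{lem:cohomology}
For $y\in H^*(M)$ and $u,v,w\in H^*(N)$,
\begin{equation}\label{eq:integrals}
 \int_{\tM}\hat u\,\pi^*y=0,\quad
 \int_{\tM}\hat u\,\hat v\,\pi^*y=-\int_N uv\,i^*y,\quad
 \int_{\tM}\hat u\,\hat v\,\hat w=-\int_N uvw\,c_1(\nu).
\end{equation}
The map $H^k(M)\oplus H^{k-2}(N)\to H^k(\tM)$,
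$(y,u)\mapsto\pi^*y+\hat u$, is an isomorphism.
\end{lemma}

\begin{proof}
Let $\xi\in H^2(E)$ be the first Chern class of the tautological bundle.
The Thom class is Poincar\'e dual to $E$ and restricts to $\xi$ on $E$
\cite{BoT}. Thus, for all $z\in H^*(\tM)$,
\[
 \int_{\tM}\hat u\,z=\int_E p^*u\;j^*z,\qquad
 j^*\hat v=\xi\,p^*v,\qquad j^*\pi^*y=p^*i^*y.
\]
The three integrals over $\tM$ in \eqref{eq:integrals} are therefore
\[
 \int_E p^*(u\,i^*y),\qquad \int_E\xi\,p^*(uv\,i^*y),\qquad
 \int_E\xi^2\,p^*(uvw).
\]
The first vanishes as $H^6(N)=0$. The second has the stated value because
$\xi$ integrates to $-1$ on each fibre of $p$. The third reduces to these
two cases by the relation $\xi^2=\xi\,p^*c_1(\nu)-p^*c_2(\nu)$.

Suppose that $\pi^*y+\hat u=0$. Since $\pi$ has degree one, pairing with
$\pi^*y'$ gives $\int_Myy'=0$ for all $y'$. Pairing with $\hat v$ gives
$\int_Nuv=0$ for all $v$. By Poincar\'e duality, $y=0$ and $u=0$. So the
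map is injective, and the dimensions agree by Theorem \ref{thm:mcduff}.
\end{proof}

\subsection{The Lefschetz property}

\begin{proposition}\label{prop:lefschetz}
If $(M,\omega)$ and $(N,i^*\omega)$ have the Lefschetz property, then
$\tM$ carries a symplectic form with the Lefschetz property.
\end{proposition}

\begin{proof}
Let $c\in H^2(\tM)$ and $0\le k\le4$. By Poincar\'e duality,
$c^{4-k}\colon H^k(\tM)\to H^{8-k}(\tM)$ is an isomorphism exactly when
the bilinear form $(x,x')\mapsto\int_{\tM}xx'c^{4-k}$ on $H^k(\tM)$ is
non-degenerate. For $c=\pi^*[\omega]$, Lemma \ref{lem:cohomology} shows
that this form is
\[
 (\pi^*y+\hat u,\ \pi^*y'+\hat v)\longmapsto
 \int_Myy'\,[\omega]^{4-k}-\int_Nuv\,[i^*\omega]^{2-(k-2)}.
\]
The two terms are non-degenerate on $H^k(M)$ and on $H^{k-2}(N)$
respectively, by hypothesis, and hence so is their direct sum.
Non-degeneracy for all $0\le k\le 4$ is an open condition on $c$, so by
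Theorem \ref{thm:mcduff} it holds for the class of some symplectic form.
\end{proof}

\subsection{Symplectic blow-up and Massey products}

\begin{proposition}\label{prop:massey}
Assume that $H^3(M)=0$. Let $\varphi\colon M\to S^2$ be a map whose
restriction $g=\varphi\circ i$ satisfies $g^*[\sigma]=0$, and suppose
that there is $\theta\in H^1(N)$ with
\[
 \theta\,c_1(\nu)=0\qquad\text{and}\qquad\int_N\theta\,\chi(g)\neq0.
\]
Put $a=\pi^*\varphi^*[\sigma]$. Then the Massey product $\la a,a,e\ra$ is
defined and does not contain $0$. In particular, $\tM$ is not formal.
\end{proposition}

\begin{proof}
Write $\alpha=\pi^*\varphi^*\sigma$ and $\chi=\chi(g)$. The form
$j^*\alpha=p^*g^*\sigma$ is exact on $E$, so $\alpha=d\lambda$ on $U$ for
some $1$-form $\lambda$. Extending $\tau\wedge\lambda$ by zero, we have
on $\tM$
\[
 \alpha\wedge\alpha=0,\qquad\alpha\wedge\tau=d(\tau\wedge\lambda).
\]
Hence $\la a,a,e\ra$ is defined and contains the class of
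$\alpha\wedge\tau\wedge\lambda=\tau\wedge\lambda\wedge d\lambda$. This
class is $\hat\chi$. Indeed, $j^*\lambda$ is a primitive of
$(g\circ p)^*\sigma$, so the closed form $\lambda\wedge d\lambda$
restricts on $E$ to a representative of $\chi(g\circ p)=p^*\chi$.

Since $H^3(M)=0$, Lemma \ref{lem:cohomology} gives
$H^3(\tM)=\{\hat u\mid u\in H^1(N)\}$. Every element of $\la a,a,e\ra$ is
thus of the form $\hat\chi+\hat u\,a+\hat v\,e$ with $u,v\in H^1(N)$. It
is non-zero because, by \eqref{eq:integrals},
\begin{align*}
 \int_{\tM}\hat\theta\,(\hat\chi+\hat u\,a+\hat v\,e)
 &=-\int_N\theta\,\chi-\int_N\theta\,u\,g^*[\sigma]
   -\int_N\theta\,v\,c_1(\nu)\\
 &=-\int_N\theta\,\chi\neq0.
\end{align*}
The last assertion follows from Theorem \ref{thm:massey}.
\end{proof}

\section{The example}\label{sec:example}

Give $Z=\CP^2\times S^2$ a product K\"ahler form $\omega_Z$, and let
$C\subset\CP^2$ be a smooth cubic curve. Then $N=C\times S^2$ is a
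complex submanifold of $Z$, with K\"ahler form $\omega_N=\omega_Z|_N$.
Choose a diffeomorphism $C\cong S^1\times S^1$, so that
$N\cong S^1\times(S^1\times S^2)$. Let $f\colon N\to S^3$ be the
projection to $S^1\times S^2$ followed by a map $S^1\times S^2\to S^3$ of
degree one, such as one collapsing the complement of a ball. Put
\[
 g=h\circ f\colon N\to S^2 .
\]
As $H^2(S^3)=0$, the form $g^*\sigma$ is exact.

Since $N$ is compact, there is $\epsilon>0$ such that the closed form
$\omega_N+t\,g^*\sigma$ is non-degenerate for all $0\le t\le\epsilon$.
Consider the K\"ahler manifold and the embedding
\[
 (M,\omega)=(Z\times S^2,\ \omega_Z+\epsilon\,\sigma),\qquad
 i\colon N\to M,\quad i(x)=(x,g(x)).
\]
Then $i^*\omega=\omega_N+\epsilon\,g^*\sigma$, so $i(N)$ is a symplectic
submanifold.

\begin{theorem}\label{thm:main}
The blow-up $\tM$ of $M=\CP^2\times S^2\times S^2$ along $i(N)$ is a
simply connected compact $8$-manifold. It carries a symplectic form with
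the Lefschetz property, and it is not formal.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:mcduff}, $\tM$ is simply connected. Both $[\omega]$
and $[i^*\omega]=[\omega_N]$ are K\"ahler classes, so $(M,\omega)$ and
$(N,i^*\omega)$ have the Lefschetz property. Proposition
\ref{prop:lefschetz} provides the required symplectic form.

For non-formality we check the hypotheses of Proposition
\ref{prop:massey}, with $\varphi$ the projection of $M$ to its last
factor. We have $H^3(M)=0$, $\varphi\circ i=g$ and $g^*[\sigma]=0$. Let
$\theta\in H^1(N)$ be the pull-back of a generator for the first circle
in $N\cong S^1\times(S^1\times S^2)$. The class $\chi(g)=f^*\chi(h)$ is
the pull-back of a non-zero class in $H^3(S^1\times S^2)$, so
$\int_N\theta\,\chi(g)\neq0$.

Finally, the symplectic forms $\omega_N+t\,g^*\sigma$ join $\omega_N$ to
$i^*\omega$, so these two forms have the same first Chern class $c_1(N)$.
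Therefore
\[
 c_1(\nu)=i^*c_1(M)-c_1(N)=c_1(Z)|_N+2g^*[\sigma]-c_1(N)
 =c_1(Z)|_N-c_1(N).
\]
This is the first Chern class of the normal bundle of $C\times S^2$ in
$\CP^2\times S^2$, which is pulled back from $C$. The class $\theta$ is
also pulled back from $C$, and $H^3(C)=0$. Hence $\theta\,c_1(\nu)=0$.
\end{proof}

\begin{remark}
The example has $b_2=4$, $b_3=2$ and $b_4=6$, and its real cohomology
ring is that of a smooth projective variety, namely the complex blow-up
of $M$ along $N\times\{\mathrm{pt}\}$. Indeed, by Poincar\'e duality the
ring is determined by the integrals of products of three classes. By
Lemma \ref{lem:cohomology} these depend on the embedding only through
$i^*\colon H^*(M)\to H^*(N)$ and $c_1(\nu)$, and neither changes when $g$
is replaced by a constant map.
\end{remark}

\end{document}
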